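\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\gL}{\mathfrak{g}}
\newcommand{\aL}{\mathfrak{a}}
\newcommand{\kL}{\mathfrak{k}}
\newcommand{\nL}{\mathfrak{n}}
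\newcommand{\pL}{\mathfrak{p}}
\newcommand{\nv}{\mathbf{n}}

\begin{document}

\title[Convex domains with two limit faces]{Automorphisms of convex domains with two limit faces: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zimmer described the automorphism group and the limit set of a bounded convex domain with $C^{1,\epsilon}$ boundary whose limit set meets two closed complex faces. We give a short, self-contained proof of this description. We also show that the simple factor of the group is always locally isomorphic to $\SU(1,k)$, so that the limit set is a sphere of odd dimension. One clause of the original statement, that the simple factor is closed and has finite center, is false. We give a counterexample and prove the corrected clause.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\Cb^d$ be a bounded domain. Its biholomorphic self-maps form a Lie group $\Aut(\Omega)$, with identity component $\Aut_0(\Omega)$. The \emph{limit set} $\Lc(\Omega)$ consists of the boundary points at which some orbit of $\Aut(\Omega)$ accumulates. When $\Omega$ is convex with $C^1$ boundary, the complex tangent hyperplane at $x\in\partial\Omega$ cuts out a set $F(x)\subset\partial\Omega$, the \emph{closed complex face} of $x$. We call these sets simply \emph{faces}.

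Two examples are worth keeping in mind. For the unit ball $\Bb_d$, the group is locally isomorphic to $\SU(1,d)$ and the limit set is the whole boundary. For the Thullen domain \cite{T}
\[
\Omega_m=\{(z,w)\in\Cb^2:|z|^2+|w|^{2m}<1\},\qquad m>1,
\]
the group is locally isomorphic to $\SU(1,1)\times\Un(1)$ and the limit set is a circle. The general case looks the same.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\Cb^d$ be a bounded convex domain with $C^{1,\epsilon}$ boundary whose limit set meets more than one face. Then there is an integer $1\le k\le d$ such that:
\begin{enumerate}
\item $\Aut_0(\Omega)$ has finite index in $\Aut(\Omega)$.
\item $\Aut_0(\Omega)=GN$ for commuting normal subgroups $G$ and $N$, where
\begin{enumerate}
\item $N$ is compact, $G\cap N$ is the center $Z(G)$, and $\Aut_0(\Omega)/N\cong\Aut(\Bb_k)$;
\item $G$ is a connected Lie subgroup locally isomorphic to $\SU(1,k)$, hence simple of real rank one;
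\item $G$ is closed if and only if $Z(G)$ is finite.
\end{enumerate}
\item $\Lc(\Omega)$ is homeomorphic to the sphere $S^{2k-1}$. Moreover,
\begin{enumerate}
\item if $k<d$, then $\dim\Lc(\Omega)\le\dim\partial\Omega-2$;
\item if $k=d$, then $\Lc(\Omega)=\partial\Omega$ and $\Omega$ is biholomorphic to $\Bb_d$.
\end{enumerate}
\end{enumerate}
\end{theorem}

This is a corrected and sharpened form of Zimmer's theorem \cite[Theorem 1.1]{ZII}. That theorem asserts (1), asserts (3) without the parity of the dimension, and in place of (2) asserts:
\begin{itemize}
\item[$(2')$] $\Aut_0(\Omega)=G'N'$ for commuting closed subgroups with finite intersection, where $N'$ is compact and $G'$ is connected and simple, of real rank one and with finite center.
\end{itemize}
We do not prove $(2')$ in general, because it is false.

\begin{proposition}\label{prop:example}
If $m>1$ is irrational, then $\Omega_m$ satisfies the hypotheses of Theorem~\ref{thm:main}, but $(2')$ fails for $\Omega_m$.
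\end{proposition}

\begin{remark}\
\begin{enumerate}
\item By Theorem~\ref{thm:main}, $(2')$ holds whenever $Z(G)$ is finite. The converse is also true: the proof shows that $\Lie(G)$ is the only non-compact simple ideal of $\Lie(\Aut(\Omega))$, which forces $G'=G$. In all cases the \emph{quotient} $\Aut_0(\Omega)/N$ has the properties that $(2')$ requires of $G'$.
\item In \cite[Section 7.3]{ZII}, finiteness of $Z(G)$ is deduced from its discreteness. This treats $G$ as a closed subgroup, which it need not be.
\item It is left open in \cite{ZII} whether the other rank one groups can occur as $G$. They are excluded there for $C^\infty$ boundaries. Part (2b) excludes them in general.
\end{enumerate}
\end{remark}

\subsection{Earlier work}

Bedford and Pinchuk \cite{BP} classified the smooth convex domains of finite type with non-compact automorphism group. Zimmer introduced the condition on two faces in \cite{Z17}, and showed that for smooth convex domains it leads to the same class. He treated pseudoconvex domains of finite type in \cite{ZI} and the present setting in \cite{ZII}. We know of no other treatment of the $C^{1,\epsilon}$ case.

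Several ideas below are borrowed. The results of Section~\ref{sec:kob} are essentially those of \cite{Z17}, and the upper bound there goes back to Forstneri\v{c} and Rosay \cite{FR} (see also \cite{NA}). We reprove them. Producing translations by rescaling is due to Frankel \cite{F} and to Bedford and Pinchuk. Lemma~\ref{lem:conv} is a weak form of the convergence property of isometries; compare Karlsson \cite{Ka}. Structure theorems of a similar kind, in other settings, appear in \cite{CD,Ham}. From \cite{ZII} we keep the plan of bounding the radical and then passing to $\Aut(\Lie(G))$, and from \cite{Z17,ZII} the idea of comparing orbits with Euclidean segments. The averaging of an invariant cone in Section~\ref{sec:su} is the argument of Kostant and Vinberg \cite{V}.

\subsection{Outline of the proof}

There are three steps.

First, we attach to \emph{every} face that meets $\Lc(\Omega)$ a one-parameter group, both of whose ends tend to that face. It is a limit of conjugates of small translations, and Montel's theorem suffices to construct it. It follows at once that $\Aut_0(\Omega)$ fixes no face.

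Second, an unbounded group that commutes with a subgroup $A$ confines the orbits of $A$ to two faces. This one observation bounds the radical, bounds the centralizer of $G$, and leads to real rank one. The one-parameter groups of the first step extend to a half-plane of complex times, and this singles out $\SU(1,k)$.

Third, we show that a certain limit of automorphisms takes all of its values on a compact subset of $\Omega$. By the maximum principle it is constant, and these constants parametrize $\Lc(\Omega)$.

This replaces most of the machinery of \cite{ZII}. We need no Wolff--Denjoy theorem, classification of automorphisms, north--south dynamics or ping-pong. We also avoid limits of rescaled domains, the Jordan decomposition, quasi-isometric embeddings, the study of disks in the boundary, and Frankel's theorem on compact quotients.

\subsection{Organization and notation}

Sections~\ref{sec:kob}--\ref{sec:proof} prove Theorem~\ref{thm:main}, and Section~\ref{sec:example} proves Proposition~\ref{prop:example}. The standard facts that we quote are listed as (A1)--(A5) in the appendix. No result of \cite{Z17,ZI,ZII} is used.

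In Sections~\ref{sec:kob}--\ref{sec:proof}, $\Omega$ is a bounded convex domain with $C^{1,\epsilon}$ boundary and $z_0\in\Omega$ is a base point. The inward unit normal at $x\in\partial\Omega$ is $\nv(x)$. For a face $F$, we write $z_n\to F$ if the Euclidean distance from $z_n$ to $F$ tends to zero.

\section{The Kobayashi distance near the boundary}\label{sec:kob}

For $x\in\partial\Omega$ let $\ell_x(z)=\langle z-x,\nv(x)\rangle$, where the product is Hermitian. Then $\Real\ell_x>0$ on $\Omega$, and $F(x)$ is the zero set of $\ell_x$ in $\overline\Omega$. If $p\in F(x)$, then $\{\Real\ell_x=0\}$ supports $\Omega$ at $p$, so $\nv(p)=\nv(x)$ and $\ell_p=\ell_x$. Thus distinct faces are disjoint compact sets.

Let $\delta$ be the signed Euclidean distance to $\partial\Omega$, positive in $\Omega$. By convexity, $\delta(z)=\min_x\Real\ell_x(z)$. The minimum is attained at any boundary point $x$ nearest to $z$, and then $z=x+\delta(z)\nv(x)$. Hence $\delta$ is concave, and if $x,x'$ are nearest to $z,z'$, then
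\begin{equation}\label{eq:delta}
\Real\langle z'-z,\nv(x')\rangle\le\delta(z')-\delta(z)\le\Real\langle z'-z,\nv(x)\rangle .
\end{equation}

Let $k_\Omega$ be the Kobayashi metric, normalized to be $|d\zeta|/(1-|\zeta|^2)$ on the unit disk $\Db$, and let $K$ be its path distance on $\Omega$ (see \cite{Ko}). Holomorphic maps do not increase the Kobayashi metric. In particular, automorphisms are isometries and $k_\Omega(z;v)\le|v|/\delta(z)$.

\subsection{Two estimates}

\begin{lemma}\label{lem:est}
Uniformly in $z,w\in\Omega$ and $x\in\partial\Omega$,
\begin{align}
K(z,w)&\ge\frac12\log\frac{|\ell_x(w)|}{|\ell_x(z)|},\label{eq:lower}\\
K(z,w)&\le\log\frac{|z-w|+\delta(z)+\delta(w)}{\sqrt{\delta(z)\delta(w)}}+O(1).\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
The function $\ell_x$ maps $\Omega$ into the right half-plane, whose metric $|d\zeta|/(2\Real\zeta)$ is at least $|d\zeta|/(2|\zeta|)$. This gives \eqref{eq:lower}.

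Since $\nv$ is H\"older continuous, \eqref{eq:delta} gives $\delta(x+\zeta\nv(x))\ge\Real\zeta-C|\zeta|^{1+\epsilon}$. Fix $\beta$ with $1/(1+\epsilon)<\beta<1$. For small $t>0$ put $R=t^\beta$ and $\eta=C(3R)^{1+\epsilon}$, so that $\eta<t<R$. The map $\zeta\mapsto x+\zeta\nv(x)$ sends the disk $|\zeta-R-\eta|<R$ into $\Omega$. Therefore
\[
k_\Omega\big(x+t\nv(x);\nv(x)\big)\le\frac{R}{(t-\eta)(2R-t+\eta)}=\frac1{2t}+O(t^{\gamma-1})
\]
for some $\gamma>0$. So there is $r_0>0$ such that, for $0<s\le t\le r_0$,
\[
K\big(x+s\nv(x),x+t\nv(x)\big)\le\tfrac12\log(t/s)+O(1)
\quad\text{and}\quad\delta(x+t\nv(x))\ge t/2 .
\]

Let $r=|z-w|+\delta(z)+\delta(w)$ and $\rho=\min\{r,r_0\}$. Put $z'=z$ if $\delta(z)\ge\rho$. Otherwise put $z'=x+\rho\nv(x)$, with $x$ nearest to $z$. In both cases $K(z,z')\le\frac12\log(r/\delta(z))+O(1)$. Define $w'$ in the same way. The segment $[z',w']$ has Euclidean length at most $3r=O(\rho)$, and $\delta\ge\rho/2$ on it by concavity. Hence $K(z',w')=O(1)$, and \eqref{eq:upper} follows.
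\end{proof}

Taking $w=z_0$ and $x$ nearest to $z$, we get
\begin{equation}\label{eq:growth}
K(z_0,z)=\tfrac12\log\big(1/\delta(z)\big)+O(1).
\end{equation}
In particular, closed balls for $K$ are compact, and $K$ is complete.

\subsection{Gromov products and visibility}

Write
\[
(z|w)=\tfrac12\big(K(z_0,z)+K(z_0,w)-K(z,w)\big).
\]

\begin{proposition}\label{prop:GP}
Let $z_n,w_n\in\Omega$.
\begin{enumerate}
\item If $z_n$ and $w_n$ converge to the same boundary point, then $(z_n|w_n)\to\infty$.
\item If $z_n$ tends to a face $F$ and $w_n$ stays outside a neighborhood of $F$, then $(z_n|w_n)$ is bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from \eqref{eq:upper} and \eqref{eq:growth}.

For (2), we may pass to a subsequence and assume $z_n\to x\in F$ and $w_n\to y\notin F$. Since $(z|w)\le K(z_0,w)$, we may assume $y\in\partial\Omega$. Join $z_n$ to $w_n$ by a path of length at most $K(z_n,w_n)+1$. As $F(x)$ and $F(y)$ are disjoint, these paths contain points $m_n$ that stay outside a neighborhood of $F(x)\cup F(y)$.

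If $x_n\in\partial\Omega$ is nearest to $z_n$, then $\ell_{x_n}\to\ell_x$, so $|\ell_{x_n}(m_n)|$ is bounded below for large $n$. By \eqref{eq:lower} and \eqref{eq:growth}, $K(z_n,m_n)\ge K(z_0,z_n)-O(1)$. Likewise $K(m_n,w_n)\ge K(z_0,w_n)-O(1)$. Adding the two inequalities bounds $(z_n|w_n)$.
\end{proof}

Since $(z|w)\ge K(z_0,z)-K(z,w)$, part (2) has the following consequence, which we use freely:
\begin{equation}\label{eq:bdd}
\text{if $z_n\to F$ and $K(z_n,w_n)$ is bounded, then $w_n\to F$.}
\end{equation}

Call a path in $\Omega$ from $z$ to $w$ \emph{$\kappa$-straight} if $K(z,m)+K(m,w)\le K(z,w)+\kappa$ for each of its points $m$. Automorphisms preserve this property.

\begin{proposition}\label{prop:vis}\
\begin{enumerate}
\item There is $\kappa>0$ such that every Euclidean segment $[z_0,z]$, $z\in\Omega$, is $\kappa$-straight.
\item For any distinct faces $F^-,F^+$ there are neighborhoods $U^\pm$ of $F^\pm$ and a compact set $Q\subset\Omega$ that meets every $\kappa$-straight path from $U^-$ to $U^+$.
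\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $m=\tau z_0+(1-\tau)z$, then $\delta(m)\ge\tau\delta(z_0)+(1-\tau)\delta(z)$. Hence $|m-z|+\delta(z)=O(\delta(m))$. By \eqref{eq:upper} and \eqref{eq:growth},
\[
K(m,z)\le\tfrac12\log\big(\delta(m)/\delta(z)\big)+O(1)=K(z_0,z)-K(z_0,m)+O(1).
\]

(2) Otherwise there are $\kappa$-straight paths from $z_n\to F^-$ to $w_n\to F^+$ that eventually miss each compact subset of $\Omega$. Choose points $m_n$ on them that stay outside a neighborhood of $F^-\cup F^+$. Straightness and the triangle inequality give
\[
K(z_0,m_n)\le(z_n|m_n)+(m_n|w_n)+\kappa/2 .
\]
The left side tends to infinity, while the right side is bounded by Proposition~\ref{prop:GP}.
\end{proof}

\section{A one-parameter subgroup at each limit face}\label{sec:flow}

We will not need an action of $\Aut(\Omega)$ on the set of faces. The next lemma takes its place.

\begin{lemma}\label{lem:conv}
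Let $g_j\in\Aut(\Omega)$ satisfy $g_j^{\pm1}z_0\to F^\pm$, where $F^+$ and $F^-$ are faces, possibly equal. Suppose that $z_n$ tends to a face $F$, and that for each $j$ we have $g_jz_n\to F$ as $n\to\infty$. Then $F=F^+$ or $F=F^-$.
\end{lemma}

\begin{proof}
Choose $w_j=z_{n_j}$ so that $w_j\to F$ and $g_jw_j\to F$. Expanding the products gives
\[
(g_jw_j|g_jz_0)+(w_j|g_j^{-1}z_0)=K(z_0,g_jz_0)\to\infty .
\]
One of the two terms is unbounded, so Proposition~\ref{prop:GP} applies.
\end{proof}

\begin{proposition}\label{prop:flow}
Let $F$ be a face that meets $\Lc(\Omega)$. There are maps $\phi_\zeta:\Omega\to\Omega$, for $\Real\zeta\ge0$, such that:
\begin{enumerate}
\item $(\zeta,z)\mapsto\phi_\zeta(z)$ is holomorphic on a neighborhood of $\{\Real\zeta\ge0\}\times\Omega$, with $\phi_0=\id$ and $\phi_{\zeta+\zeta'}=\phi_\zeta\circ\phi_{\zeta'}$;
\item the one-parameter subgroup $u_t=\phi_{it}$ of $\Aut_0(\Omega)$ satisfies $u_tz_0\to F$ as $t\to\pm\infty$.
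\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:bdd} there are $g_n\in\Aut(\Omega)$ with $g_n^{-1}z_0\to F$. After passing to a subsequence, $p_n=g_nz_0$ converges to some $x\in\partial\Omega$. Put $v=\nv(x)$, $\delta_n=\delta(p_n)$, and
\[
\Phi_n(\zeta,z)=g_n^{-1}\big(g_nz+\zeta\delta_nv\big).
\]
By \eqref{eq:bdd}, $g_nz\to F(x)$ locally uniformly in $z$, and $\nv=v$ on $F(x)$. So \eqref{eq:delta} gives
\begin{equation}\label{eq:shift}
\delta(g_nz+\zeta\delta_nv)=\delta(g_nz)+(\Real\zeta+o(1))\delta_n
\end{equation}
locally uniformly on $\Cb\times\Omega$. By \eqref{eq:growth}, $\delta(g_nz)\ge ce^{-2K(z_0,z)}\delta_n$ for a constant $c>0$. Hence $\Phi_n$ is defined, for large $n$, on any given compact subset of the connected open set
\[
D=\{(\zeta,z)\in\Cb\times\Omega:\Real\zeta>-ce^{-2K(z_0,z)}\}.
\]

By Montel's theorem we may assume that $\Phi_n$ converges locally uniformly to a holomorphic map $\Phi:D\to\overline\Omega$, with $\Phi(0,z)=z$. If $\Phi$ took a value $p\in\partial\Omega$, then $\Real\ell_p\circ\Phi$ would vanish identically by the minimum principle. So $\Phi(D)\subset\Omega$. The identity $\Phi_n(\zeta,\Phi_n(\zeta',z))=\Phi_n(\zeta+\zeta',z)$ passes to the limit, and $\phi_\zeta=\Phi(\zeta,\cdot)$ satisfies (1).

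Fix $t\in\Rb$ and let $q_n=p_n+it\delta_nv$, so that $g_n^{-1}q_n\to u_tz_0$. We have
\[
2(g_n^{-1}q_n|g_n^{-1}z_0)=K(p_n,q_n)+K(z_0,p_n)-K(z_0,q_n).
\]
Applying \eqref{eq:lower} at a boundary point nearest to $p_n$ gives $\liminf K(p_n,q_n)\ge\frac12\log|1+it|$. By \eqref{eq:shift}, $\delta(q_n)/\delta_n\to1$. So \eqref{eq:growth} yields
\[
\liminf_{n\to\infty}\,(u_tz_0|g_n^{-1}z_0)\ge\tfrac14\log|1+it|-C,
\]
with $C$ independent of $t$. Given $|t_j|\to\infty$, we can therefore choose $n_j\to\infty$ with $(u_{t_j}z_0|g_{n_j}^{-1}z_0)\to\infty$. Then $u_{t_j}z_0\to F$ by Proposition~\ref{prop:GP}.
\end{proof}

\begin{corollary}\label{cor:nofix}
If $\Lc(\Omega)$ meets two faces, then there is no face $F$ and sequence $z_n\in\Omega$ such that $gz_n\to F$ for every $g\in\Aut_0(\Omega)$.
\end{corollary}

\begin{proof}
Otherwise take the group $u_t$ attached to a face $F'\neq F$. Lemma~\ref{lem:conv}, with $g_j=u_j$, gives $F=F'$.
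\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

From now on $\Lc(\Omega)$ meets at least two faces. Write $\Gamma=\Aut(\Omega)$ and $\Gamma_0=\Aut_0(\Omega)$. Call a subset of $\Gamma$ \emph{bounded} if it is relatively compact. Since the action is proper (A1), this means that it moves $z_0$ a bounded distance.

\subsection{Commuting subgroups}

\begin{lemma}\label{lem:comm}
Let $A,B\le\Gamma$ be subgroups such that $B$ is unbounded and the set $\{aba^{-1}b^{-1}:a\in A,\ b\in B\}$ is bounded. Then:
\begin{enumerate}
\item the boundary accumulation points of $Az_0$ lie in at most two faces;
\item if $\Gamma_0$ normalizes $A$, then $A$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $b_j\in B$ and faces $F^\pm$ with $b_j^{\pm1}z_0\to F^\pm$. Suppose that $a_n\in A$ and that $a_nz_0$ tends to a face $F$. For fixed $j$ the sequence $a_n^{-1}b_ja_n$ is bounded, so $K(b_ja_nz_0,a_nz_0)$ is bounded and $b_ja_nz_0\to F$. By Lemma~\ref{lem:conv}, $F$ is $F^+$ or $F^-$.

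(2) If $A$ is unbounded, there are $a_n$ and $F$ as above. Join the identity to a given $g\in\Gamma_0$ by a path $g_s$, $0\le s\le1$. The paths $s\mapsto g_sa_ng_s^{-1}z_0$ lie in $Az_0$ and tend uniformly to $\partial\Omega$, hence to $F^+\cup F^-$. They are connected and start at $a_nz_0$, so they tend to $F$. Thus $ga_ng^{-1}z_0\to F$, and $ga_nz_0\to F$ by \eqref{eq:bdd}. This contradicts Corollary~\ref{cor:nofix}.
\end{proof}

\subsection{There is one non-compact factor, and finitely many components}\label{sec:struct}

Let $R$ be the solvable radical of $\Gamma_0$. If $R$ were unbounded, the last unbounded term $A$ of its derived series would contradict Lemma~\ref{lem:comm}(2), with $B=A$. So $R$ is compact. By (A3), $R$ is central and $\Lie(\Gamma)$ is the direct sum of $\Lie(R)$ and simple ideals. Since $\Gamma_0$ is non-compact by Proposition~\ref{prop:flow}, one of these ideals, say $\gL$, is non-compact. Write $\Lie(\Gamma)=\gL\oplus\nL$, where $\nL$ is the sum of the other summands.

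Let $G$ be the connected Lie subgroup with Lie algebra $\gL$. It is normal in $\Gamma_0$, and it is unbounded because its adjoint group is non-compact. Let $M$ be the centralizer of $G$ in $\Gamma$. This is a closed subgroup normalized by $\Gamma_0$, so it is compact by Lemma~\ref{lem:comm}(2). As $\Lie(M)=\nL$, the ideal $\gL$ is the only non-compact simple ideal of $\Lie(\Gamma)$. Hence the adjoint action restricts to a homomorphism
\[
\pi:\Gamma\to\Aut(\gL),\qquad\ker\pi=M .
\]
By (A4), $\pi(G)$ is the identity component of $\Aut(\gL)$ and has finite index. So $GM$ has finite index in $\Gamma$. Since $G$ is connected and $M$ is compact, $\Gamma$ has finitely many components. This proves part (1).

Let $N=M\cap\Gamma_0$. Since $\pi(\Gamma_0)=\pi(G)$, we have
\[
\Gamma_0=GN,\qquad G\cap N=Z(G),\qquad\Gamma_0/N\cong\pi(G).
\]
If $G$ is closed, then $Z(G)$ is discrete and compact, hence finite. If $Z(G)$ is finite, then $\pi|_G$ is proper. So the inclusion $G\to\Gamma_0$ is proper, and $G$ is closed. To prove part (2), it remains to identify $\gL$.

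\subsection{The real rank is one}

Let $\aL\subset\gL$ be a Cartan subspace as in (A4), and let $A=\exp\aL$. The map $Y\mapsto\exp(Y)z_0$ from $\aL$ to $\Omega$ is proper. Fix $0\ne H\in\aL$ and put $a_t=\exp(tH)$.

\begin{lemma}\label{lem:rank}
After conjugating $\aL$ and $H$ by an element of $\Gamma_0$, there are distinct faces $F^\pm$ with $a_tz_0\to F^\pm$ as $t\to\pm\infty$. Moreover, $\dim\aL=1$.
\end{lemma}

\begin{proof}
Let $g\in\Gamma_0$. Apply Lemma~\ref{lem:comm}(1) with both groups equal to $gAg^{-1}$. Together with \eqref{eq:bdd}, it shows that $gAz_0$ accumulates on at most two faces. By connectedness, $ga_tz_0$ tends to a single face $F^\pm(g)$ as $t\to\pm\infty$.

Suppose $Y\in\Lie(\Gamma)$ and $[H,Y]=\lambda Y$. Then
\[
K\big(g\exp(Y)a_tz_0,\,ga_tz_0\big)=K\big(\exp(e^{-\lambda t}Y)z_0,\,z_0\big).
\]
So $F^+(g\exp Y)=F^+(g)$ if $\lambda\ge0$, and $F^-(g\exp Y)=F^-(g)$ if $\lambda\le0$. Since $\ad H$ is diagonalizable over $\Rb$, these elements $\exp Y$ generate $\Gamma_0$. Thus, if the functions $F^+$ and $F^-$ were equal, they would be constant on $\Gamma_0$, contrary to Corollary~\ref{cor:nofix}. Hence $F^+(g)\neq F^-(g)$ for some $g$, and we conjugate by this $g$.

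Now for large $r$ the set $\{\exp(Y)z_0:Y\in\aL,\ |Y|>r\}$ lies in the union of disjoint neighborhoods of $F^+$ and $F^-$, and it meets both. So it is disconnected, which forces $\dim\aL=1$.
\end{proof}

\subsection{The simple factor is locally $\SU(1,k)$}\label{sec:su}

View $\Lie(\Gamma)$ as the space of complete holomorphic vector fields on $\Omega$, and let
\[
W=\{Y\in\Lie(\Gamma):\text{the flow of $-iY$ exists for all positive times}\}.
\]
This set is $\Ad(\Gamma)$-invariant, and it is a closed convex cone by (A2). It contains no line: if $Y$ and $iY$ are both complete, their flows give holomorphic maps $\Cb\to\Omega$, so $Y=0$ by Liouville's theorem.

Let $V$ generate a group $u_t$ from Proposition~\ref{prop:flow}. Then $-iV$ generates the maps $\phi_s$, $s\ge0$, so $V\in W$. Write $V=V_\gL+V_\nL$. As $u_t$ is unbounded and $N$ is compact, $V_\gL\ne0$. The vectors of $\gL$ with bounded $\Ad(G)$-orbit form a proper ideal, which must be zero. So there are $g_n\in G$ with $\|\Ad(g_n)V_\gL\|\to\infty$, while $\Ad(g_n)V_\nL=V_\nL$. Any limit point of $\Ad(g_n)V/\|\Ad(g_n)V\|$ is then a nonzero element of $W\cap\gL$.

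Let $\gL=\kL\oplus\pL$ be a Cartan decomposition. Average this element over the compact connected subgroup of $\pi(G)$ with Lie algebra $\kL$. The average is nonzero, because some linear functional is positive on $W\setminus\{0\}$, and it commutes with $\kL$. By (A4) its $\pL$-component vanishes, so $\kL$ has nontrivial center. Since $\gL$ has real rank one, (A4) gives $\gL\cong\mathfrak{su}(1,k)$ for some $k\ge1$. Thus $\pi(G)\cong\Aut(\Bb_k)$, and part (2) is proved.

\subsection{The limit set is a copy of $\partial\Bb_k$}

We now regard $\pi$ as a surjective homomorphism $\Gamma_0\to\Aut(\Bb_k)$. It is proper, since its kernel is compact. By (A5) we may choose the identification, and rescale $H$, so that $\pi(a_t)(0)=\tanh(t)e_1$. Let $L=\pi^{-1}(\Un(k))$, a compact group.

\begin{proposition}\label{prop:limit}
For each $\xi\in\partial\Bb_k$ there is a point $\psi(\xi)\in\partial\Omega$ with the following property. If $g_n\in\Gamma_0$ and $\pi(g_n)(0)\to\xi$, then $g_n$ converges locally uniformly on $\Omega$ to the constant $\psi(\xi)$.
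\end{proposition}

\begin{proof}
Choose $h\in L$ with $\pi(h)e_1=\xi$. By Montel's theorem and properness of the action, there are $s_j\to\infty$ such that $ha_{s_j}$ converges locally uniformly to a holomorphic map $f_0:\Omega\to\partial\Omega$. Let $U^\pm$ and $Q$ be given by Proposition~\ref{prop:vis} for the faces $F^\pm$ of Lemma~\ref{lem:rank}. By \eqref{eq:bdd}, there is $T$ such that $a_{-s}Lz_0\subset U^-$ for all $s\ge T$.

\medskip
\noindent\textbf{Claim.} \emph{If $\pi(g_n)(0)\to\xi$ and $g_n\to f$ locally uniformly, then $f(\Omega)\subset f_0(Q)$.}
\medskip

The orbit map $L\to\partial\Bb_k$ of $e_1$ is open. So we can write $\pi(g_n)(0)=\tanh(t_n)\pi(h_n)e_1$ with $t_n\to\infty$ and $h_n\to h$ in $L$. Then $g_n=h_na_{t_n}h_n'$ for some $h_n'\in L$.

Fix $z\in\Omega$ and $s\ge T$. The automorphism $(h_na_s)^{-1}$ takes the segment $[z_0,g_nz]$ to a $\kappa$-straight path from $a_{-s}h_n^{-1}z_0$ to $a_{t_n-s}h_n'z$. The first point is in $U^-$, and the second is in $U^+$ for large $n$. So $[z_0,g_nz]$ meets $h_na_sQ$. Letting $n\to\infty$, we find that
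\[
[z_0,f(z)]\cap ha_sQ\neq\emptyset\qquad\text{for all }s\ge T .
\]
For large $j$ choose $q_j\in Q$ with $ha_{s_j}q_j\in[z_0,f(z)]$, and let $q\in Q$ be a limit point of the $q_j$. Then $f_0(q)$ lies on this segment and on $\partial\Omega$. By convexity, $f_0(q)=f(z)$. This proves the claim.

Applied to the sequence $ha_{s_j}$ itself, the claim gives $f_0(\Omega)=f_0(Q)$. So each coordinate of $f_0$ attains its maximum modulus, and $f_0$ is a constant $\psi(\xi)$. The claim now shows that every subsequential limit of $g_n$ is this constant.
\end{proof}

\begin{lemma}\label{lem:homeo}
The map $\psi$ is a homeomorphism from $\partial\Bb_k$ onto $\Lc(\Omega)$.
\end{lemma}

\begin{proof}
Let $\xi_n\to\xi$. Choose $g_n\in\Gamma_0$ with $\pi(g_n)(0)$ within $1/n$ of $\xi_n$ and $g_nz_0$ within $1/n$ of $\psi(\xi_n)$. Then $g_nz_0\to\psi(\xi)$, so $\psi$ is continuous.

Clearly $\psi(\partial\Bb_k)\subset\Lc(\Omega)$. Conversely, since $\Gamma_0$ has finite index, any $x\in\Lc(\Omega)$ is a limit of points $g_nz$ with $g_n\in\Gamma_0$ and $z\in\Omega$. As $\pi$ is proper, a subsequence of $\pi(g_n)(0)$ converges to some $\xi\in\partial\Bb_k$. Then $x=\psi(\xi)$.

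Finally, let $\xi\ne\eta$. By (A5) there is $g\in\Gamma_0$ such that $\pi(g)$ takes $(e_1,-e_1)$ to $(\xi,\eta)$. Then $ga_nz_0\to\psi(\xi)$ and $ga_{-n}z_0\to\psi(\eta)$, and
\[
(ga_nz_0|ga_{-n}z_0)\le(a_nz_0|a_{-n}z_0)+K(z_0,gz_0).
\]
The right side is bounded because $F^+\neq F^-$. So $\psi(\xi)\ne\psi(\eta)$ by Proposition~\ref{prop:GP}(1). Thus $\psi$ is a continuous bijection from a compact space onto $\Lc(\Omega)$.
\end{proof}

\subsection{The dimension gap}

The stabilizer of $z_0$ in $\Gamma_0$ is compact, so its image under $\pi$ fixes a point $b\in\Bb_k$. The formula $\Theta(gz_0)=\pi(g)(b)$ defines a smooth equivariant surjection from the closed submanifold $\Gamma_0z_0\subset\Omega$ onto $\Bb_k$. Hence $k\le d$. If $k<d$, then $\dim\Lc(\Omega)=2k-1\le\dim\partial\Omega-2$.

Suppose $k=d$. Then $\Gamma_0z_0$ is open and closed in $\Omega$, so it equals $\Omega$, and $\Lc(\Omega)=\partial\Omega$. The map $\Theta$ is an equivariant map between homogeneous spaces of equal dimension. It is therefore a covering, and so a diffeomorphism onto $\Bb_d$. It carries the complex structure of $\Omega$ to an $\Aut(\Bb_d)$-invariant complex structure on $\Bb_d$. At the origin this structure commutes with $\Un(d)$, so it is multiplication by $i$ or by $-i$. By invariance, either $\Theta$ or its complex conjugate is a biholomorphism $\Omega\to\Bb_d$. This completes the proof of Theorem~\ref{thm:main}. \qed

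\section{The simple factor can have infinite center}\label{sec:example}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
The function $|z|^2+|w|^{2m}$ is strictly convex and $C^2$. So $\Omega_m$ is convex with $C^2$ boundary, and its faces are points.

Let $S$ be the group of pairs $(\varphi,\lambda)$, where $\varphi\in\Aut(\Db)$ and $\lambda$ is a holomorphic branch of $\log\varphi'$, with product $(\varphi_1\circ\varphi_2,\ \lambda_1\circ\varphi_2+\lambda_2)$. This is the universal cover of $\Aut(\Db)$, and hence of $\SL_2(\Rb)$. Since $1-|\varphi(z)|^2=|\varphi'(z)|(1-|z|^2)$, the formula
\[
(z,w)\mapsto\big(\varphi(z),\,e^{\lambda(z)/(2m)}w\big)
\]
defines a continuous homomorphism $\iota:S\to\Aut_0(\Omega_m)$. In particular, $\Lc(\Omega_m)$ contains $\partial\Db\times\{0\}$, so it meets infinitely many faces. The element $(\id,2\pi ij)$, $j\in\mathbb{Z}$, acts by $(z,w)\mapsto(z,e^{\pi ij/m}w)$. As $m$ is irrational, $\iota$ is injective.

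Suppose that $\Aut_0(\Omega_m)=G'N'$ as in $(2')$. Then $G'$ is closed and normal, with compact quotient. Every continuous homomorphism from $S$ to a compact Lie group is trivial, so $\iota(S)\subset G'$. The adjoint representation of $G'$ has finite kernel $Z(G')$. Composing it with $\iota$ gives a finite-dimensional representation of $S$ with finite kernel. But every finite-dimensional representation of $S$ factors through $\SL_2(\Rb)$, and so has infinite kernel. This is a contradiction.
\end{proof}

\appendix

\section{Standard facts}

\begin{itemize}
\item[(A1)] (H. Cartan; see \cite{N,Ko}.) The automorphism group of a bounded domain is a Lie group that acts smoothly and properly. Its Lie algebra is the space of complete holomorphic vector fields, on which $\Ad$ acts by push-forward.

\item[(A2)] (\cite{AB}.) On a complex manifold whose Kobayashi distance is a complete metric, the holomorphic vector fields whose flow exists for all positive times form a convex cone. This cone is closed under locally uniform convergence.

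\item[(A3)] (\cite{Kn}.) A compact connected solvable Lie group is a torus, and a normal torus in a connected Lie group is central. A real Lie algebra is the semidirect sum of its radical and a semisimple subalgebra. A connected Lie group whose Lie algebra is compact and semisimple is compact.

\item[(A4)] (\cite{Hel,Kn}.) Let $\gL=\kL\oplus\pL$ be a Cartan decomposition of a non-compact simple real Lie algebra. The group $\Aut(\gL)$ has finitely many components. Its identity component is the adjoint group, which is non-compact, and $\kL$ generates a compact subgroup of it. The $\kL$-module $\pL$ is irreducible and nontrivial.

A \emph{Cartan subspace} is a conjugate of a maximal abelian subspace of $\pL$, and its dimension is the real rank. For $Y$ in a Cartan subspace $\aL$, the map $\ad Y$ is diagonalizable over $\Rb$, and $Y\mapsto e^{\ad Y}$ is proper on $\aL$.

The algebras of real rank one are $\mathfrak{su}(1,k)$ for $k\ge1$, $\mathfrak{so}(1,n)$ for $n\ge3$, $\mathfrak{sp}(1,n)$ for $n\ge2$, and $\mathfrak f_{4(-20)}$. The corresponding algebras $\kL$ are $\mathfrak u(k)$, $\mathfrak{so}(n)$, $\mathfrak{sp}(1)\oplus\mathfrak{sp}(n)$ and $\mathfrak{so}(9)$. Only the first has nontrivial center.

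\item[(A5)] (\cite{Hel,R}.) The group $\Aut(\Bb_k)$ is the adjoint group of $\mathfrak{su}(1,k)$. It acts transitively on $\Bb_k$ and on ordered pairs of distinct points of $\partial\Bb_k$. The stabilizer of $0$ is $\Un(k)$, and every compact subgroup fixes a point of $\Bb_k$. Up to conjugation and rescaling of $t$, a nonzero element of a Cartan subspace generates a one-parameter group that moves $0$ to $\tanh(t)e_1$, where $e_1=(1,0,\dots,0)$.
\end{itemize}

\end{document}
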